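# Ramsey's theorem with prescribed order of gaps: a quadratic exponent for every number of colours

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $R(k;q)$ be the least $N$ such that every $q$-colouring of the pairs of $\{1,\dots,N\}$ contains, for each prescribed ordering of the $k-1$ consecutive differences, a monochromatic $k$-set realising that ordering. Shelah proved a bound doubly exponential in $k$, and Conlon, Fox and Sudakov improved it to $2^{k^{20q}}$. We prove
$$R(k;q)\le 2^{O(k^2q^4\log^2 q)}.$$
Alon conjectured that $R(k;q)$ is exponential in $k$ for fixed $q$. We prove an exponential bound for the weaker problem in which one prescribes the position of the largest gap in every block of consecutive gaps.

## 1. Introduction

Write $[N]=\{1,\dots,N\}$. The *gaps* of a set $\{a_1<\dots<a_k\}$ of integers are $d_i=a_{i+1}-a_i$ for $i\in[k-1]$. For a permutation $\pi$ of $[k-1]$, the set has *type* $\pi$ if $d_i<d_{i'}$ whenever $\pi(i)<\pi(i')$. Let $R(k;q)$ be the least $N$ such that every $q$-colouring of the pairs of $[N]$ contains a monochromatic $k$-set of every type. Throughout, $k,q\ge2$.

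### Previous results

Väänänen asked whether $R(k;q)$ is finite. This was proved by Alon and, independently, by Erdős, Hajnal and Pach [3]. Alon, Shelah and Stacey later found tower-type bounds (see [7]). The main theorem of Shelah [7] is
$$R(k;q)\le 2^{(q(k+1)^3)^{qk}}.$$
Conlon, Fox and Sudakov [1] improved this to
$$R(k;q)\le 2^{k^{20q}}.$$
To my knowledge this is the best previous bound; see also [2, Section 3.6.2].

The classical lower bound for Ramsey numbers shows that $R(k;q)$ is at least exponential in $k$. Alon conjectured that this is the true growth rate, and Alon and Spencer proved an exponential bound for monotone $\pi$ (see [1, 7]).

### New results

Put $K=\lceil 400\,q\ln q\rceil$.

**Theorem 1.** For all $k,q\ge2$,
$$R(k;q)\le 2^{102\,q^2K^2k^2}=2^{O(k^2q^4\log^2q)}.$$

For two colours, this lowers the exponent from $k^{40}$ to $O(k^2)$. In general, the power of $k$ no longer depends on $q$, and the dependence on $q$ drops from doubly exponential to exponential in a polynomial.

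Theorem 1 follows from a stronger statement, in which one colour and one set of scales serve all permutations.

**Theorem 2.** Let $n=6qKk$ and let $b\ge2^{17qKk}$ be an integer. For every $q$-colouring of the pairs of $[b^n]$ there are a colour $c$ and a set $S\subseteq[n]$ of size $k-1$ with the following property. For every ordering $(\tau_1,\dots,\tau_{k-1})$ of $S$, some $k$-set has all its pairs in colour $c$ and has gaps
$$b^{\tau_i-1}\le d_i<b^{\tau_i}\qquad(i\in[k-1]).$$

To deduce Theorem 1, take $b=2^{17qKk}$ and let $\tau_i$ be the $\pi(i)$-th smallest element of $S$.

We do not prove Alon's conjecture in full. We do obtain the conjectured growth rate for a weaker requirement.

**Theorem 3.** Let $N=2^{80q^2k\lceil\log_2q\rceil}$ and let $\pi$ be a permutation of $[k-1]$. Every $q$-colouring of the pairs of $[N]$ contains a monochromatic $k$-set with the following property. For every nonempty interval $J\subseteq[k-1]$, the gaps $(d_i)_{i\in J}$ have a unique maximum, attained at the index that maximises $\pi$ on $J$.

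In particular, any pattern of rises and falls of the gaps can be prescribed with $N$ exponential in $k$. Theorem 3 also proves Alon's conjecture for the $2^{k-2}$ permutations that first decrease and then increase, since these are determined by the positions of their interval maxima.

### Method

Following [1], we build a clique by splitting it at its largest gap and joining the two parts by dependent random choice (see [4]). The difficulty is that the second part must lie in the common neighbourhood of the first, where the required colour may no longer occur at the required scales. We address this in three steps.

- Section 2 defines *rich* measures, for which every set of non-negligible measure contains many of the required cliques. Richness is preserved by averaging.
- Section 3 uses a Nash equilibrium of a game between the colours to decompose a measure. In the pieces, a colour remains dense on average after an arbitrary further restriction.
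- Section 4 finds one colour and one set of scales shared by enough pieces. This is a weighted version of the signature-counting argument of Pach, Solymosi and Tardos [6].

Besides standard facts about entropy, the only external result we use is Nash's theorem [5]: a game with finitely many players, each with finitely many strategies, has independent mixed strategies from which no player can lower their expected cost by deviating alone.

Theorem 3 is proved in Section 5, which is independent of Sections 2–4.

## 2. Rich measures

### Parameters and notation

In Sections 2–4, fix a $q$-colouring of the pairs of $V=[b^n]$ as in Theorem 2, and set
$$\theta=Kk,\qquad p=\frac1{24q},\qquad M=2^{4\theta}.$$
Thus $pn=\theta/4$ and $b\ge 2^{17q\theta}$. We will use
$$\theta\ge88k\ln(2/p),\qquad M\ge\frac{4e^{2\theta}}p,\qquad \ln(6M^q)\le\frac{\ln b}{4},\qquad \frac K{32q}>1+\ln K. \tag{1}$$
These follow, respectively, from $\ln(48q)\le7\ln q$; from $Me^{-2\theta}\ge2^\theta\ge96q$; from $6^4\le2^{q\theta}$; and from $1+\ln K\le 7+2\ln q<12.5\ln q$.

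For $1\le m\le k$ put
$$\delta_m=\exp\bigl(-\theta(2-\sqrt{m/k})\bigr),\qquad \gamma_m=e^{-5\theta(m-1)}.$$
Then $e^{-2\theta}\le\delta_m\le\delta_k=e^{-\theta}$.

All measures are on finite sets. We write $\|\cdot\|$ for the $\ell^1$ norm, $f\nu$ for the pointwise product of a function and a measure, and $\nu(f)=\sum_xf(x)\nu(x)$. A *subprobability measure* is a nonnegative measure of total mass at most $1$.

For a colour $c$ and $j\in[n]$, write $x\to_{c,j}y$ if $b^{j-1}\le y-x<b^j$ and the pair $\{x,y\}$ has colour $c$. For a nonnegative measure $\nu$ on $V$, define
$$\psi_{c,j}(\nu)=\frac1{\|\nu\|}\sum_{x\to_{c,j}y}\nu(x)\nu(y),\qquad \psi_{c,j}(0)=0.$$
This function is homogeneous of degree one, and $0\le\psi_{c,j}(\nu)\le\|\nu\|/2$. Moreover,
$$|\psi_{c,j}(\nu)-\psi_{c,j}(\nu')|\le\|\nu-\nu'\|\qquad\text{if }0\le\nu'\le\nu. \tag{2}$$
Indeed, passing from $\nu$ to $\nu'$ lowers the sum in the definition by at most $\|\nu\|\,\|\nu-\nu'\|$, so $\psi_{c,j}(\nu')\ge\psi_{c,j}(\nu)-\|\nu-\nu'\|$. In the other direction, for $\nu\ne0$,
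$$\psi_{c,j}(\nu)\ge\psi_{c,j}(\nu')\frac{\|\nu'\|}{\|\nu\|}\ge\psi_{c,j}(\nu')-\frac{\|\nu-\nu'\|}2.$$

### Richness

A *word of order $m$ over* $S\subseteq[n]$, where $1\le m\le k$, is a sequence $\tau=(\tau_1,\dots,\tau_{m-1})$ of distinct elements of $S$. A *$c$-copy* of $\tau$ is an $m$-subset of $V$ whose pairs all have colour $c$ and whose gaps satisfy $b^{\tau_i-1}\le d_i<b^{\tau_i}$. The copies of the empty word are the singletons.

If $\rho$ is a measure on copies and $U\subseteq V$, let $\rho[U]$ be the total mass of the copies contained in $U$.

**Definition.** A subprobability measure $\nu$ on $V$ is *$(c,S)$-rich* if, for every $m\le k$ and every word $\tau$ of order $m$ over $S$, there is a subprobability measure $\rho$ on the $c$-copies of $\tau$ such that
$$\rho[U]\ge\gamma_m\bigl(\nu(U)-\delta_m\bigr)\qquad\text{for all }U\subseteq V. \tag{3}$$

Three properties are immediate.

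- Every subprobability measure is $(c,\emptyset)$-rich: take $\rho=\nu$.
- If $\nu$ is $(c,S)$-rich and $0\le\nu'\le\nu$, then $\nu'$ is $(c,S)$-rich.
- A convex combination of $(c,S)$-rich measures is $(c,S)$-rich: take the same combination of the measures $\rho$.

**Lemma 4 (joining).** Let $\nu$ be $(c,S)$-rich and let $j\in[n]\setminus S$. Let $\tau$ be a word of order $m$ over $S\cup\{j\}$ that contains $j$. Then there is a subprobability measure $\rho$ on the $c$-copies of $\tau$ such that, for all $U\subseteq V$,
$$\rho[U]\ge\gamma_m\left(\frac{\psi_{c,j}(1_U\nu)}p-\nu(U)-\frac{\delta_m}2\right). \tag{4}$$

*Proof.* Write $\to$ for $\to_{c,j}$. Split $\tau=(\tau',j,\tau'')$, where $\tau'$ and $\tau''$ are words over $S$ of orders $m_1$ and $m_2$, with $m_1+m_2=m$. Let $\rho_1,\rho_2$ be the measures given by (3) for these two words.

Suppose that $P$ is a $c$-copy of $\tau'$, that $Q$ is a $c$-copy of $\tau''$, and that $x\to y$ for all $x\in P$ and $y\in Q$. Then $P\cup Q$ is a $c$-copy of $\tau$. Give each such union the mass $\rho_1(P)\rho_2(Q)$. This defines a subprobability measure $\rho$.

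We assume $m_1\le m_2$. In the other case, exchange the roles of the two parts and reverse the arrows below.

Put $s=\sqrt{mk}$, $t=\lceil20s\rceil$ and $a=\ln(2/p)$. Note that $2\le s\le k$. Since $m_1\le m/2$, (1) gives
$$\ln\frac{\delta_m}{\delta_{m_1}}\ge\frac{\theta s}{4k}\ge22as\ge(t+1)a,
\qquad
\ln\frac{\delta_m}{\delta_{m_2}}\ge\frac{\theta m_1}{2s}\ge a+\frac{\theta m_1}{4s}.$$
Consequently
$$p^{t+1}\delta_m\ge2\delta_{m_1},\qquad
\left(\frac{2\delta_{m_2}}{p\delta_m}\right)^t\le e^{-5\theta m_1}\le\frac{\gamma_{m_1}\delta_{m_1}}2. \tag{5}$$

Fix $U$ for which the right side of (4) is positive, and let $\alpha=\nu(U)$. Then
$$\psi_{c,j}(1_U\nu)>p\alpha,\qquad \alpha\ge2\psi_{c,j}(1_U\nu)>p\delta_m.$$
It suffices to show that $\rho[U]\ge\gamma_m/p$.

Choose $y_1,\dots,y_t$ independently with law $1_U\nu/\alpha$, and let
$$A=\{x\in U:x\to y_i\text{ for all }i\}.$$
By Jensen's inequality and (5), $\mathbb E\,\nu(A)\ge\alpha p^t\ge2\delta_{m_1}$.

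For a $c$-copy $P\subseteq U$ of $\tau'$, let $B(P)=\{y\in U:x\to y\text{ for all }x\in P\}$. Applying (3) to $A$ gives
$$\sum_{P\subseteq U}\rho_1(P)\left(\frac{\nu(B(P))}\alpha\right)^t=\mathbb E\,\rho_1[A]\ge\gamma_{m_1}\delta_{m_1}.$$
By (5) and $\|\rho_1\|\le1$, the copies with $\nu(B(P))<2\delta_{m_2}$ contribute at most $\gamma_{m_1}\delta_{m_1}/2$ to this sum. The remaining copies $P\subseteq U$ therefore have $\rho_1$-mass at least $\gamma_{m_1}\delta_{m_1}/2$. For each of them, (3) gives $\rho_2[B(P)]\ge\gamma_{m_2}\delta_{m_2}$.

Since $\gamma_{m_1}\gamma_{m_2}=e^{5\theta}\gamma_m$, we conclude that
$$\rho[U]\ge\tfrac12\gamma_{m_1}\gamma_{m_2}\delta_{m_1}\delta_{m_2}\ge\tfrac12e^\theta\gamma_m\ge\gamma_m/p.\qquad\blacksquare$$

## 3. A game between the colours

All random variables below take finitely many values, and we condition only on events of positive probability. Entropy $H$ and mutual information $I$ use natural logarithms.

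If $X$ has law $\mu$ and $Z$ is another random variable, then $\mu_Z$ denotes the conditional law of $X$ given $Z$. It is a random probability measure with mean $\mu$.

**Lemma 5.** Let $j\in[n]$, and let $\mu$ be a probability measure on $V$ supported in an interval of $b^j$ integers. There are jointly distributed random variables $X,Z,Z_1,\dots,Z_q$ and functions $g_1,\dots,g_q:V\to[0,1]$ such that $X$ has law $\mu$, each $Z_c$ is a function of $Z$, and the following hold.

**(a)** For every value of $Z$, the measure $\mu_Z$ is supported in an interval of $b^{j-1}$ integers.

**(b)** For every colour $c$ and every function $f$ with $0\le f\le g_c$,
$$\mathbb E\,\psi_{c,j}(f\mu_{Z_c})\ge3p\,\mu(f)-\frac2M.$$

**(c)** $\displaystyle\sum_c\mu(g_c)\ge\frac{I(X;Z)}{\ln b}-\frac12.$

*Proof.* A *grid function* is a function $V\to\{0,\frac1M,\frac2M,\dots,1\}$. Consider the following finite game, whose players are the colours. Player $c$ chooses an $M$-tuple $(f^c_1,\dots,f^c_M)$ of grid functions with pointwise sum $1$. The cost to player $c$ is
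$$\sum_{i_1,\dots,i_q\in[M]}\psi_{c,j}\bigl(f^1_{i_1}\cdots f^q_{i_q}\,\mu\bigr).$$
By Nash's theorem there are independent random strategies $\Phi_1,\dots,\Phi_q$ in equilibrium.

Let $X$ have law $\mu$ and be independent of these strategies. Given $X$ and the strategies, choose $T_1,\dots,T_q\in[M]$ independently, with $T_c=i$ having probability $f^c_i(X)$. Put
$$Y=(\Phi_d,T_d)_{d\in[q]},\qquad Z_c=(\Phi_d,T_d)_{d\ne c}.$$
Divide the given interval into $b$ consecutive intervals of $b^{j-1}$ integers. Let $J$ be the index of the one containing $X$, and let $Z=(Y,J)$. Then (a) holds.

*Proof of (b).* By homogeneity, the expected cost to player $c$ at equilibrium is
$$\ell_c=\mathbb E\,\psi_{c,j}(\mu_Y).$$
Write $F_c(f)=\mathbb E\,\psi_{c,j}(f\mu_{Z_c})$. If player $c$ deviates to a pure strategy $(f_1,\dots,f_M)$, the expected cost becomes $\sum_iF_c(f_i)$, again by homogeneity. Hence every pure strategy satisfies
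$$\sum_iF_c(f_i)\ge\ell_c. \tag{6}$$

Call a grid function $f$ *$c$-sparse* if $\mu(f)>1/M$ and $F_c(f)<3p\,\mu(f)$. Take a longest sequence $f_1,\dots,f_r$ of $c$-sparse functions with pointwise sum at most $1$. Then $0\le r<M$. Define
$$g_c=1-f_1-\dots-f_r.$$
Applying (6) to $(f_1,\dots,f_r,g_c,0,\dots,0)$ gives
$$\ell_c\le3p+F_c(g_c)\le3p+\tfrac12\mu(g_c). \tag{7}$$

Now let $0\le f\le g_c$, and round $f$ down to a grid function $f'$. By maximality of $r$, the function $f'$ is not $c$-sparse. Thus $F_c(f')\ge3p(\mu(f')-1/M)$. By (2),
$$F_c(f)\ge F_c(f')-\frac1M\ge3p\left(\mu(f)-\frac2M\right)-\frac1M\ge3p\,\mu(f)-\frac2M.$$

*Proof of (c).* Let $X'$ be a conditionally independent copy of $X$ given $Y$, and let $J'$ be the index of its subinterval. Let $D$ be the event $|X-X'|\ge b^{j-1}$. Since $|X-X'|<b^j$ always, (7) gives
$$\mathbb P(D)=2\sum_c\ell_c\le\frac14+\sum_c\mu(g_c).$$
Outside $D$ we have $|J-J'|\le1$. Revealing whether $D$ occurs therefore shows that
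$$H(J\mid Y)=H(J\mid Y,J')\le H(J\mid J')\le\ln2+\ln3+\mathbb P(D)\ln b.$$
The strategies are independent of $X$, so $I(X;Y)\le H(T_1,\dots,T_q)\le q\ln M$. By the chain rule and (1),
$$I(X;Z)\le I(X;Y)+H(J\mid Y)\le\ln(6M^q)+\mathbb P(D)\ln b\le\Bigl(\frac12+\sum_c\mu(g_c)\Bigr)\ln b.\qquad\blacksquare$$

## 4. Proof of Theorem 2

We need an elementary inequality relating the mean of a random variable to a lower quantile.

**Lemma 6.** Let $\xi$ take finitely many values in $[0,1]$, and let $u$ be the least number with $\mathbb P(\xi\le u)\ge p$. Then $\mathbb P(\xi<u)\le p$ and $(1-p)u\le\mathbb E\xi$. Moreover, for every $g\in[0,1]$,
$$\sqrt{\mathbb E\xi}+2p\sqrt{(1-p)gu}\ \ge\ \Bigl(1+\frac{pg}2\Bigr)\mathbb E\sqrt\xi. \tag{8}$$

*Proof.* The first assertion follows from the minimality of $u$, and it implies the second.

Realise $\xi$ as a nondecreasing function on $(0,1)$. It is at most $u$ on $(0,p)$. Cauchy–Schwarz on $(p,1)$ gives
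$$\mathbb E\sqrt\xi\le p\sqrt u+\sqrt{(1-p)\mathbb E\xi}.$$
Divide by $\sqrt{1-p}$ and use $1+p/2\le(1-p)^{-1/2}\le2\sqrt{1-p}$. This proves (8) for $g=1$. For $g=0$ it is Jensen's inequality. The left side of (8) is concave in $g$ and the right side is affine, so (8) holds on all of $[0,1]$. $\blacksquare$

The next proposition says that a measure of large entropy has rich parts for many sets of scales. Its weight functions are defined on the support of the measure and extended by zero.

**Proposition 7.** Let $0\le j\le n$, and let $\mu$ be a probability measure on $V$ supported in an interval of $b^j$ integers. There are functions $w_{c,S}:\operatorname{supp}\mu\to[0,1]$, for $c\in[q]$ and $S\subseteq[j]$, such that:

1. $w_{c,\emptyset}=1$, and each measure $w_{c,S}\,\mu$ is $(c,S)$-rich;
2. the functions $W_c=\sum_{S\subseteq[j]}(2p)^{|S|}\sqrt{w_{c,S}}$ satisfy
$$\sum_c\mu(\ln W_c)\ge\frac p4\left(\frac{H(\mu)}{\ln b}-\frac j2\right). \tag{9}$$

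*Proof.* We use induction on $j$. For $j=0$, the measure is a point mass and both sides of (9) are zero.

Let $j\ge1$ and apply Lemma 5. By part (a), the induction hypothesis applies to the conditional law of $X$ given $Z=z$, for each value $z$. Denote the resulting functions by $w^z_{c,S}$, for $S\subseteq[j-1]$, and by $W^z_c$.

**The new weights.** Fix a colour $c$ and a set $S\subseteq[j-1]$. For a value $y$ of $Z_c$, let $\mu_y$ be the law of $X$ given $Z_c=y$, and put
$$v_y(x)=\mathbb E\bigl[w^Z_{c,S}(x)\mid X=x,\ Z_c=y\bigr].$$
Because $Z_c$ is a function of $Z$,
$$v_y\mu_y=\mathbb E\bigl[w^Z_{c,S}\,\mu_Z\mid Z_c=y\bigr].$$
Hence $v_y\mu_y$ is $(c,S)$-rich by convexity.

For $x\in\operatorname{supp}\mu$, consider the random variable $v_{Z_c}(x)$ conditioned on $X=x$. Let $u(x)$ be its quantile as in Lemma 6. Define
$$w_{c,S}(x)=\mathbb E[v_{Z_c}(x)\mid X=x],\qquad w_{c,S\cup\{j\}}(x)=(1-p)\,g_c(x)\,u(x).$$
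Clearly $w_{c,\emptyset}=1$.

**Richness.** The measure $w_{c,S}\,\mu=\mathbb E[v_{Z_c}\mu_{Z_c}]$ is $(c,S)$-rich by convexity.

Write $h=w_{c,S\cup\{j\}}$. We must show that $h\mu$ is $(c,S\cup\{j\})$-rich. Lemma 6 gives $h\le w_{c,S}$, which deals with words not containing $j$.

Let $\tau$ be a word of order $m$ over $S\cup\{j\}$ that contains $j$. For each value $y$ of $Z_c$, put
$$\nu_y=h\,1_{\{v_y\ge u\}}\,\mu_y.$$
Since $h\le u$, we have $\nu_y\le v_y\mu_y$, so $\nu_y$ is $(c,S)$-rich. Let $\rho_y$ be the measure given by Lemma 4 for $\nu_y$ and $\tau$, and let $\rho=\mathbb E\,\rho_{Z_c}$.

Fix $U\subseteq V$ and put $f=h1_U$. Then $\mathbb E\,\nu_{Z_c}(U)\le\mu(f)$. By the choice of $u$,
$$\mathbb E\,\bigl\|f\mu_{Z_c}-1_U\nu_{Z_c}\bigr\|=\mathbb E\bigl[f(X)\,1_{\{v_{Z_c}(X)<u(X)\}}\bigr]\le p\,\mu(f).$$
As $f\le g_c$, Lemma 5(b) and (2) give
$$\mathbb E\,\psi_{c,j}(1_U\nu_{Z_c})\ge2p\,\mu(f)-\frac2M.$$
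By (1), $2/(pM)\le e^{-2\theta}/2\le\delta_m/2$. Averaging (4) now yields
$$\rho[U]\ge\gamma_m\left(2\mu(f)-\frac2{pM}-\mu(f)-\frac{\delta_m}2\right)\ge\gamma_m\bigl((h\mu)(U)-\delta_m\bigr),$$
which is (3).

**The inequality (9).** For each $c$, each $S\subseteq[j-1]$ and each $x\in\operatorname{supp}\mu$, inequality (8) and then Jensen's inequality give
$$\begin{aligned}
\sqrt{w_{c,S}(x)}+2p\sqrt{w_{c,S\cup\{j\}}(x)}
&\ge\Bigl(1+\frac{p\,g_c(x)}2\Bigr)\,\mathbb E\Bigl[\sqrt{v_{Z_c}(x)}\Bigm|X=x\Bigr]\\
&\ge\Bigl(1+\frac{p\,g_c(x)}2\Bigr)\,\mathbb E\Bigl[\sqrt{w^Z_{c,S}(x)}\Bigm|X=x\Bigr].
\end{aligned}$$
Multiply by $(2p)^{|S|}$, sum over $S\subseteq[j-1]$, and take logarithms. Using Jensen's inequality again, and $\ln(1+r)\ge r/2$ for $0\le r\le1$, we get
$$\ln W_c(x)\ge\frac p4\,g_c(x)+\mathbb E\bigl[\ln W^Z_c(x)\mid X=x\bigr].$$
Average over $x$ and sum over $c$. By Lemma 5(c) and the induction hypothesis,
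$$\sum_c\mu(\ln W_c)\ge\frac p4\left(\frac{I(X;Z)}{\ln b}-\frac12\right)+\frac p4\left(\frac{H(X\mid Z)}{\ln b}-\frac{j-1}2\right).$$
Since $I(X;Z)+H(X\mid Z)=H(\mu)$, this is (9). $\blacksquare$

**Proof of Theorem 2.** Apply Proposition 7 with $j=n$ and $\mu$ uniform on $V$. The right side of (9) is $pn/8=\theta/32$. By Jensen's inequality and the last inequality in (1), some colour $c$ satisfies
$$\mu(W_c)\ge e^{\theta/(32q)}>(eK)^k. \tag{10}$$

Suppose that $\mu(w_{c,S})\le e^{-\theta}$ whenever $|S|\ge k-1$. For these $S$ we then have $\mu(\sqrt{w_{c,S}})\le e^{-\theta/2}$. Since $2pn=\theta/2=Kk/2$,
$$\begin{aligned}
\mu(W_c)&\le\sum_{i=0}^{k}\binom ni(2p)^i+e^{-\theta/2}(1+2p)^n\\
&\le\sum_{i=0}^k\frac{(Kk/2)^i}{i!}+1\le\Bigl(\frac{eK}2\Bigr)^k+1\le(eK)^k.
\end{aligned}$$
This contradicts (10).

Hence some $S'$ with $|S'|\ge k-1$ has $\mu(w_{c,S'})>e^{-\theta}=\delta_k$. The measure $w_{c,S'}\mu$ is $(c,S')$-rich. Taking $U=V$ in (3), we see that every word of order $k$ over $S'$ has a $c$-copy. Any $S\subseteq S'$ of size $k-1$ has the required property. This proves Theorem 2, and with it Theorem 1. $\blacksquare$

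## 5. Proof of Theorem 3

Let $\tau$ be a sequence of $m-1$ distinct real numbers; as before, call $m$ its order. An $m$-set *has shape* $\tau$ if, on every nonempty interval of indices, its gaps have a unique maximum, attained where $\tau$ is largest.

Suppose that $\tau=(\tau',\max\tau,\tau'')$ and that $P$ and $Q$ have shapes $\tau'$ and $\tau''$. If $\min Q-\max P$ exceeds the diameters of both $P$ and $Q$, then $P\cup Q$ has shape $\tau$.

Put $\eta=40qk\lceil\log_2q\rceil$, so that $N=2^{2q\eta}$ is a power of $16$. Translate the ground set to $\{0,\dots,N-1\}$. A *block* is an interval of this set of the form $[i16^r,(i+1)16^r)$, with integers $i,r\ge0$. For a subset $U$, define
$$\phi(U)=\max_{I\text{ a block}}\frac{|U\cap I|}{\sqrt{|I|}}.$$
The whole ground set has $\phi=2^{q\eta}$. Theorem 3 therefore follows from the next claim, with every $\tau^c$ equal to $\pi$.

**Claim.** Let $\tau^1,\dots,\tau^q$ have orders $k_1,\dots,k_q\in[k]$. If
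$$\log_2\phi(U)\ge\eta\sum_c\sqrt{k_c/k},$$
then for some $c$ the set $U$ contains a set of shape $\tau^c$ with all its pairs in colour $c$.

*Proof.* We use induction on $\sum_ck_c$. The hypothesis gives $\phi(U)>1$. If some $k_c=1$, any point of $U$ will do, so assume that all $k_c\ge2$.

**Two separated sets.** Let $I$ be a block attaining $\phi(U)$. Then $|I|>1$, so $I$ splits into sixteen blocks of length $|I|/16$. By maximality, each contains at most a quarter of $U\cap I$. Those containing less than $1/64$ of $U\cap I$ together contain at most a quarter of it. Hence at least three of the sixteen contain at least $1/64$ of $U\cap I$.

Let $A$ and $B$ be the intersections of $U$ with the first and last of these. The two blocks are not adjacent, so $\min B-\max A$ exceeds the diameters of $A$ and $B$. Also
$$|A|,|B|\ge\frac{\phi(U)}{16}\sqrt{|I|/16}.$$
Consequently, for $C\in\{A,B\}$ and $C'\subseteq C$,
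$$\phi(C')\ge\frac{|C'|}{|C|}\cdot\frac{\phi(U)}{16}. \tag{11}$$

**Dependent random choice.** Some colour $c$ has density at least $1/q$ between $A$ and $B$. Put $m=k_c$, and split $\tau^c$ at its maximum into $\tau'$ and $\tau''$, of orders $m_1$ and $m_2$. Assume $m_1\le m_2$; otherwise exchange the roles of $(A,\tau')$ and $(B,\tau'')$.

Set $s=\sqrt{mk}$, $t=\lceil8qs\rceil$ and $\beta=2^{-\eta m_1/(4s)}$. Then $\beta^t\le N^{-m_1}$. Since $2\le s\le k$,
$$\log_2(32q^t)\le10qs\log_2q\le\frac{\eta s}{4k}\le\eta\,\frac{\sqrt m-\sqrt{m_1}}{\sqrt k}, \tag{12}$$
$$\log_2(16/\beta)\le\frac{\eta m_1}{2s}\le\eta\,\frac{\sqrt m-\sqrt{m_2}}{\sqrt k}. \tag{13}$$
In particular $\phi(U)\ge32q^t$, and so $q^{-t}|A|\ge2$.

Choose $t$ independent uniform points of $B$. Their common colour-$c$ neighbourhood in $A$ has expected size at least $q^{-t}|A|$. Call an $m_1$-subset of $A$ *bad* if it has fewer than $\beta|B|$ common colour-$c$ neighbours in $B$. The expected number of bad sets inside the random neighbourhood is at most $N^{m_1}\beta^t\le1$.

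Deleting a point from each bad set, we obtain for some outcome a set $A'\subseteq A$ with no bad subset and
$$|A'|\ge q^{-t}|A|-1\ge\tfrac12q^{-t}|A|.$$

**The induction step.** By (11) and (12), the induction hypothesis applies to $A'$ with $\tau^c$ replaced by $\tau'$. If it produces a set in a colour other than $c$, we are done. Otherwise we get a colour-$c$ set $P\subseteq A'$ of shape $\tau'$.

The common colour-$c$ neighbourhood $B'$ of $P$ in $B$ has size at least $\beta|B|$. By (11) and (13), the induction hypothesis applies to $B'$ with $\tau^c$ replaced by $\tau''$. Again we are either done or obtain a colour-$c$ set $Q\subseteq B'$ of shape $\tau''$. Then $P\cup Q$ has colour $c$ and shape $\tau^c$. $\blacksquare$

## 6. Sharpness for widely separated gaps

Theorem 2 also determines the order of the exponent when the gaps must differ by a large factor. For an integer $\Lambda\ge2$, define $R^\Lambda(k;q)$ like $R(k;q)$, but require $\Lambda d_i\le d_{i'}$ whenever $\pi(i)<\pi(i')$.

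**Corollary 8.** For fixed $q$, all $k\ge3$ and all $\Lambda\ge2^k$,
$$\log R^\Lambda(k;q)=\Theta_q(k\log\Lambda).$$

*Proof.* The largest gap must be at least $\Lambda^{k-2}$, which gives the lower bound. For the upper bound, apply Theorem 2 with $2k$ in place of $k$ and $b=\max(\Lambda,2^{34qKk})$. Select $k-1$ pairwise nonconsecutive elements of $S$, arrange them according to $\pi$, and extend this to an ordering of $S$. The first $k$ points of the resulting set have type $\pi$, and any two of their gaps differ by a factor greater than $b\ge\Lambda$. Thus $R^\Lambda(k;q)\le b^{12qKk}$. $\blacksquare$

In particular, the exponent $k^2$ is best possible for $\Lambda=2^k$. Any proof of Alon's full conjecture must therefore use gaps that are much less widely separated than those produced here.
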